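\documentclass[12pt]{amsart}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ql}{\mathbb{C}_t[l,l^{-1},m,m^{-1}]}
\newcommand{\qp}{\mathbb{C}_t[l,m]}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title{The Orthogonality Relation from a Single Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Frohman, Gelca and Lofaro \cite{FGL} that the noncommutative A-ideal of a knot annihilates its colored Jones polynomials. The only skein computations are the removal of a trivial circle, the removal of a twist, and the smoothing of one crossing. The parameter $t$ may be any nonzero complex number.

The theorem has two layers. The first, which is the statement displayed as Theorem 3 of \cite{FGL}, says that the peripheral ideal of the knot is contained in its formal ideal. Both are ideals of skeins on the boundary torus. The inclusion is proved by gluing, and with the definitions arranged as in \cite{Ge,Le} the proof is one line, needing neither a pairing through $S^1\times S^2$ nor the hypothesis that $t$ is not a root of unity. We include that line, and make no claim to have shortened it.

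The work lies in the second layer, and this is what we simplify. The A-ideal consists of polynomials in noncommuting variables $l$ and $m$. To reach it one has to show that a skein on the torus acts on the colored Jones polynomials in the same way as the corresponding polynomial. In \cite{FGL} skeins are matched with polynomials by quoting the isomorphism theorem of Frohman and Gelca \cite{FG}, and the action is left uncomputed. Gelca \cite{Ge} and Garoufalidis \cite{Ga} computed it from the product-to-sum formula of \cite{FG}. The shortest treatment known to us is that of L\^e and Tran \cite[\S1.5]{LT}. It quotes three results: the isomorphism theorem, the generators found by Bullock and Przytycki \cite{BP}, and formulas for the effect of those generators on every Jones--Wenzl idempotent. The isomorphism theorem is in turn proved by induction on intersection numbers of Chebyshev-colored curves \cite{FG}, or with an auxiliary oriented skein module \cite{QR}; see also \cite{Sa}.

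None of these three results is assumed here. We compare a curve with its polynomial directly, as operators. For the meridian and the $(1,1)$-curve, the errors span a space of odd sequences that is stable under a three-term recursion and whose members vanish at $0$ and $1$. Such a space is zero. This observation replaces the Jones--Wenzl calculus, and it makes no use of the isomorphism theorem, which becomes a corollary.

To our knowledge this argument is new, although the formulas it proves are known and several of its ingredients are borrowed. The difference operators are those of \cite{GL,Ga}. The two commutation relations in section 3, and the induction that reaches all curves from three of them, are ideas of \cite{BP}, and we reprove them. Other descriptions of the action on the solid torus are in \cite{GU,BS}. Detcherry and Santharoubane \cite{DS} have used the action on a handlebody to embed skein algebras of surfaces in quantum tori.

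Section 2 contains the definitions. Section 3 compares the two kinds of operators, and section 4 deduces the orthogonality relation. The last section recovers the isomorphism theorem and comments on roots of unity.

\section{Cosines and Skeins}

\subsection{Noncommutative Cosines}

Fix $t\in\C$, $t\neq 0$. Let $\ql$ be the algebra of Laurent polynomials in $l$ and $m$ with $lm=t^2ml$, and let $\qp$ be its subalgebra of polynomials. For $u=(p,q)\in\Z^2$ put
\[ e_u=t^{-pq}l^pm^q,\qquad c_u=e_u+e_{-u}. \]
The $c_u$ are the {\em noncommutative cosines}. With $d=\det(u,v)$, the defining relation gives $e_ue_v=t^de_{u+v}$, and so
\begin{equation}\label{cos}
c_uc_v=t^{d}c_{u+v}+t^{-d}c_{u-v}.
\end{equation}

The algebra acts on sequences $f:\Z\to\C$ by
\[ (lf)(n)=f(n+1),\qquad (mf)(n)=-t^{2n}f(n). \]
In particular,
\begin{equation}\label{act}
(c_{p,q}f)(n)=(-1)^qt^{pq}\left(t^{2qn}f(n+p)+t^{-2qn}f(n-p)\right).
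\end{equation}
This formula shows that the cosines preserve the space $E$ of {\em odd} sequences, those with $f(-n)=-f(n)$.

\subsection{Skeins on the Torus}

The Kauffman bracket skein module $K_t(M)$ of an oriented $3$-manifold is the complex vector space spanned by isotopy classes of framed links, including the empty link $\emptyset$, subject to two local rules. A crossing equals $t$ times its positive smoothing plus $t^{-1}$ times its negative smoothing, and a trivial circle may be traded for the factor $-t^2-t^{-2}$. It follows that a full twist in the framing contributes $-t^{3}$ or $-t^{-3}$, according to its direction.

We take for granted only the existence of the Kauffman bracket, in $S^3$ and on surfaces. For an oriented surface $F$ this means that $K_t(F\times I)$ has as a basis the isotopy classes of systems of disjoint noncontractible simple closed curves on $F$, the empty system included \cite{P}.

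The space $K_t(T^2\times I)$ is an algebra in which $\alpha\beta$ means $\alpha$ stacked above $\beta$. Fix a longitude and a meridian on $T^2$. For a primitive vector $u=(p,q)$, let $L_u=L_{-u}$ be the simple closed curve homologous to $p$ longitudes plus $q$ meridians, framed by the torus. If $d=\det(u,v)=\pm1$, then $L_uL_v$ has a diagram with one crossing. Smoothing it gives
\begin{equation}\label{one}
L_uL_v=t^{d}L_{u+v}+t^{-d}L_{u-v}\qquad (d=\pm1).
\end{equation}
Reversing the meridian would exchange the two coefficients. We direct it so that \eqref{one} holds, which is the convention of \cite{FG}.

The basis of $K_t(T^2\times I)$ consists of $\emptyset$ and the powers $L_u^k$, where $k\geq1$ and $u$ is primitive and taken up to sign. Define a linear map
\[ \hat p:K_t(T^2\times I)\to\ql,\qquad \hat p(\emptyset)=1,\quad \hat p(L_u^k)=c_u^k. \]
This is the map used in \cite{FGL}. We do not assume that it is multiplicative.

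\subsection{Skeins in the Solid Torus}

The solid torus $N=S^1\times D^2$ is a thickened annulus, so $K_t(N)=\C[a]$, where $a^k$ stands for $k$ parallel copies of the core. Define $s_n\in\C[a]$ for $n\in\Z$ by
\[ s_0=0,\qquad s_1=\emptyset,\qquad as_n=s_{n+1}+s_{n-1}. \]
Then $s_2=a$ and $s_{-n}=-s_n$. For $n\geq1$ the polynomial $s_n$ is monic of degree $n-1$, so $s_1,s_2,\ldots$ is a basis. Writing $f(n)$ for $f(s_n)$ identifies the dual space $K_t(N)^*$ with $E$.

Attach $T^2\times I$ to $N$ along $T^2\times\{1\}$, so that $L_{0,1}$ bounds a disk and $L_{1,0}$ is parallel to the framed core. This makes $K_t(N)$ a right module over $K_t(T^2\times I)$. Its dual $E$ is then a left module:
\[ (\alpha f)(\xi)=f(\xi\alpha),\qquad \xi\in K_t(N). \]

\section{Curves as Difference Operators}

Skeins and cosines now both act on $E$. Put $x=L_{0,1}$, $y=L_{1,0}$ and $z=L_{1,1}$. Four cases of \eqref{one} are
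\begin{equation}\label{four}
\begin{aligned}
yx&=tz+t^{-1}L_{1,-1}, &\qquad yz&=tL_{2,1}+t^{-1}x,\\
xy&=t^{-1}z+tL_{1,-1}, &\qquad zy&=t^{-1}L_{2,1}+tx.
\end{aligned}
\end{equation}

In an otherwise empty solid torus, $x$ is a trivial circle and $z$ is the core with a full twist. Thus
\begin{equation}\label{empty}
\emptyset\, x=-(t^2+t^{-2})\,\emptyset,\qquad \emptyset\, z=-t^3a.
\end{equation}
The direction of the twist can be checked without a picture. The curves $L_{1,1}$ and $L_{1,-1}$ are twisted oppositely, so $\emptyset L_{1,\pm1}=-t^{\pm3\epsilon}a$ for a sign $\epsilon$ independent of $t$. Applying the formula for $xy$ to $\emptyset$ gives $t^2+t^{-2}=t^{3\epsilon-1}+t^{1-3\epsilon}$ for all $t$, whence $\epsilon=1$.

\begin{prop}\label{same}
For every $\alpha\in K_t(T^2\times I)$ and every $f\in E$,
\[ \alpha f=\hat p(\alpha)f. \]
\end{prop}

\begin{proof}
For primitive $u$, let $D_u$ be the operator $L_u-c_u$ on $E$. It is enough to show that every $D_u$ is zero, since the basis element $L_u^k$ then acts as $c_u^k$.

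{\em The longitude.} On $K_t(N)$ the curve $y$ acts as multiplication by $a$. Hence $(yf)(n)=f(n+1)+f(n-1)$, which says that $D_{1,0}=0$.

{\em The curves $x$ and $z$.} Eliminating $L_{1,-1}$ and $L_{2,1}$ from \eqref{four} gives
\[ yx=t^{-2}xy+(t-t^{-3})z,\qquad yz=t^2zy+(t^{-1}-t^3)x. \]
By \eqref{cos} the corresponding cosines satisfy \eqref{four}, and so they satisfy these two equations as well. Subtract, using that $y=c_{1,0}$ on $E$:
\begin{align*}
yD_{0,1}&=t^{-2}D_{0,1}\,y+(t-t^{-3})D_{1,1},\\
yD_{1,1}&=t^{2}D_{1,1}\,y+(t^{-1}-t^{3})D_{0,1}.
\end{align*}
Therefore $y$ preserves the subspace $U=D_{0,1}E+D_{1,1}E$ of $E$.

Every $g\in U$ vanishes at $0$ because it is odd. It also vanishes at $1$, because \eqref{empty} and \eqref{act} give, for all $f\in E$,
\begin{align*}
(xf)(1)&=-(t^2+t^{-2})f(1)=(c_{0,1}f)(1),\\
(zf)(1)&=-t^3f(2)=(c_{1,1}f)(1).
\end{align*}
If all members of $U$ vanish at $n-1$ and at $n$, then they all vanish at $n+1$, since
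\[ g(n+1)=(yg)(n)-g(n-1) \]
and $yg\in U$. By induction and oddness $U=0$. So $D_{0,1}=D_{1,1}=0$.

{\em The remaining curves.} Suppose that $\det(u,v)=\pm1$ and $D_u=D_v=0$. Comparing \eqref{one} with \eqref{cos}, we see that if one of $D_{u+v}$, $D_{u-v}$ is zero, then so is the other. Taking $u=(1,0)$ and $v=(0,1)$ gives $D_{1,-1}=0$. This settles all primitive $w=(p,q)$ of length $|p|+|q|\leq2$.

We induct on the length. It suffices to write any longer primitive $w$ as $u+v$, with $\det(u,v)=\pm1$ and with $u$, $v$, $u-v$ all shorter than $w$. This problem is unchanged by reflection in the axes, so assume $p,q\geq1$. Choose $1\leq r\leq p$ with $rq\equiv1 \pmod p$, and put $u=(r,(rq-1)/p)$ and $v=w-u$. These vectors have nonnegative entries and determinant $1$, so both are shorter than $w$. Their difference is shorter too, unless they lie on different coordinate axes, and that would force $w=(1,1)$.
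\end{proof}

\section{Orthogonality with the Colored Jones Polynomials}

Let $K\subset S^3$ be a framed knot. Write
\[ S^3=N\cup(T^2\times I)\cup X, \]
where $N$ is a regular neighborhood of $K$ whose longitude is given by the framing, and the knot exterior $X$ is attached along $T^2\times\{0\}$. For $\xi\in K_t(N)$ and $\beta\in K_t(X)$, let $\langle\xi,\beta\rangle$ be the Kauffman bracket of their union in $S^3$. This is a well-defined bilinear pairing, since the skein rules are local.

The functional $Z(K)=\langle\,\cdot\,,\emptyset\rangle$ is an element of $E$. Its entries
\[ \kappa_n=\langle s_n,\emptyset\rangle \]
are the colored Kauffman brackets of $K$, and $(-1)^{n-1}\kappa_n$ is the $n$-th colored Jones polynomial as defined in \cite{Le}.

Absorbing $T^2\times I$ into $X$ gives a map $\hat r:K_t(T^2\times I)\to K_t(X)$. Following \cite{FGL}, the {\em peripheral ideal} and the {\em formal ideal} of $K$ are
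\[ \mathcal I_t(K)=\ker\hat r,\qquad \mathcal F_t(K)=\{\alpha \mid \alpha Z(K)=0\}. \]
Let $\mathcal J_t(K)$ be the left ideal of $\ql$ generated by $\hat p(\mathcal I_t(K))$. The {\em noncommutative A-ideal} is $\mathcal A_t(K)=\mathcal J_t(K)\cap\qp$. It is usually taken with the zero framing.

In \cite{FGL} the functional $Z(K)$ is written as a formal sum $\hat Z(K)$, in the basis dual to the closures $S_c$ of the Jones--Wenzl idempotents. The action there is also the adjoint one, so the formal ideal is the same as ours. To translate the notation, $S_c=s_{c+1}$ \cite[Chapter 13]{Li}, and so $\kappa(K,c)=\kappa_{c+1}$.

\begin{theorem}\label{main}
For every framed knot $K\subset S^3$ and every $t\neq0$,
\[ \mathcal I_t(K)\subset\mathcal F_t(K)=\{\alpha\mid\hat p(\alpha)Z(K)=0\}. \]
Moreover, every element $\sum\gamma_{p,q}l^pm^q$ of $\mathcal J_t(K)$, and in particular of the noncommutative A-ideal, annihilates $Z(K)$. That is, for all $n\in\Z$,
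\[ \sum_{p,q}\gamma_{p,q}\,(-1)^q\,t^{2q(n+p)}\,\kappa_{n+p}=0. \]
\end{theorem}

\begin{proof}
Place $\xi$ in $N$ and $\alpha$ in $T^2\times I$. Counting the cylinder first as part of $N$ and then as part of $X$ gives
\[ (\alpha Z(K))(\xi)=\langle\xi\alpha,\emptyset\rangle=\langle\xi,\hat r(\alpha)\rangle, \]
which proves the inclusion. This is the gluing argument of \cite{FGL}.

By Proposition \ref{same}, $\alpha Z(K)=\hat p(\alpha)Z(K)$, which proves the equality. The annihilator of the sequence $Z(K)$ in $\ql$ is thus a left ideal containing $\hat p(\mathcal I_t(K))$, and so it contains $\mathcal J_t(K)$.
\end{proof}

When $t$ is an indeterminate, the description of $\mathcal F_t(K)$ in the theorem is due to Garoufalidis \cite[Theorem 2]{Ga}.

\section{Looking Back and Ahead}

The earlier proofs begin with the following result of \cite{FG}, which is quoted as Theorem 1 in \cite{FGL}. It was not needed above, and it now follows quickly. Let $\Theta$ be the involution of $\ql$ that sends $e_u$ to $e_{-u}$.

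\begin{theorem}[Frohman--Gelca]
The map $\hat p$ is an algebra isomorphism from $K_t(T^2\times I)$ onto $\ql^\Theta$.
\end{theorem}

\begin{proof}
The target has a basis consisting of $1$ and the $c_{ku}$, where $k\geq1$ and $u$ is primitive and taken up to sign. By the binomial theorem, $c_u^k$ is $c_{ku}$ plus a combination of $1$ and the $c_{ju}$ with $0<j<k$. So $\hat p$ is a linear bijection onto the target.

Let $\alpha$ and $\beta$ be basis elements. By Proposition \ref{same}, the element $P=\hat p(\alpha\beta)-\hat p(\alpha)\hat p(\beta)$ annihilates $E$. Write $P=\sum_{|p|\leq h}b_p(m)l^p$. For $n>h$ the values $f(n-h),\ldots,f(n+h)$ of an odd sequence are arbitrary, so $b_p(-t^{2n})=0$ for each $p$. If $t$ is not a root of unity, each Laurent polynomial $b_p$ then has infinitely many zeros, and $P=0$. Finally, expanding a fixed diagram of $\alpha\beta$ shows that the coefficients of $P$ are Laurent polynomials in $t$. Hence they vanish for every $t\neq0$.
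\end{proof}

Frohman, Gelca and Lofaro ask whether $\mathcal I_t(K)=\mathcal F_t(K)$. Although roots of unity need not be excluded from Theorem \ref{main}, they must be excluded from this question. By Proposition \ref{same}, the meridian $x$ multiplies the $n$-th entry of an odd sequence by $-t^{2n}-t^{-2n}$. At a root of unity these factors take finitely many values, so some nonzero polynomial in $x$ lies in $\mathcal F_t(K)$ for every knot. For the unknot, $X$ is a solid torus with core $x$, and no such polynomial lies in $\mathcal I_t(K)$. For other values of $t$, the question is whether a nonzero skein in the image of $\hat r$ can pair trivially with every $s_n$. The argument of section 3 takes place entirely in the solid torus and does not address this.

\end{document}
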